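# A short proof of Ozawa's contractibility theorem for approximately inner automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that the approximately inner automorphism group of a strongly stable von Neumann algebra with separable predual is contractible. We give an elementary proof in which the contraction is defined by one recursion and controlled by one convexity inequality. The same recursion shows that the group is an absolute retract. A variant shows that the approximately inner automorphism group of an infinite-dimensional factor with separable predual is contractible exactly when the factor is not full.

## 1. Introduction

Let $M$ be a von Neumann algebra with separable predual. Its unitary group $\mathcal U(M)$ carries the strong topology. Its automorphism group carries the *u-topology*, in which $\beta_i\to\beta$ if $\|\varphi\circ\beta_i-\varphi\circ\beta\|\to0$ for every $\varphi\in M_*$. Write $(\operatorname{Ad}u)(x)=uxu^*$, and let $\overline{\mathrm{Int}}(M)$ be the closure of $\mathrm{Int}(M)=\operatorname{Ad}\mathcal U(M)$. The algebra $M$ is *strongly stable* if $M\cong M\otimes R$, where $R$ is the hyperfinite $\mathrm{II}_1$ factor.

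We prove Ozawa's theorem [Oz, Theorem A] in the following explicit form.

**Theorem 1.** *Let $M$ be a strongly stable von Neumann algebra with separable predual. Then $G=\overline{\mathrm{Int}}(M)$ is contractible. More precisely, there is a continuous map $w\colon G\times[0,\infty)\to\mathcal U(M)$ with $w(\beta,0)=1$ such that*
$$
H(\beta,t)=\operatorname{Ad}w(\beta,t)\quad(t<\infty),\qquad H(\beta,\infty)=\beta
$$
*defines a continuous map $H\colon G\times[0,\infty]\to G$.*

As in [Oz], it follows that the automorphism group of the hyperfinite $\mathrm{III}_1$ factor is contractible, since all its automorphisms are approximately inner [KST].

### Previous results

Popa and Takesaki [PT] proved that $\operatorname{Aut}(R)$ is contractible, using continuous cross sections obtained from Michael's selection theorem. Ozawa [Oz] proved contractibility in the generality above. In a separate theorem, which we neither use nor reprove, he also repaired a gap in their cross section argument. Jekel [Je] has since proved that the unitary group of every $\mathrm{II}_1$ factor with separable predual is contractible.

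To my knowledge, Ozawa's is the only previous proof of the general theorem. It uses six lemmas and a proposition, and has three stages.

1. Following Dadarlat and Pennig [DP], $\operatorname{Aut}(M_0\otimes R)$ is deformed into $\operatorname{Aut}(M_0)\otimes\mathrm{id}$. This uses a path of isomorphisms $R\to R\otimes R$ built from flips, and a comparison of two topologies on completely positive maps.
2. Partitions of unity give a sequence of continuous unitary-valued maps that implement the deformed automorphisms with increasing accuracy.
3. Consecutive maps are joined using logarithms of Haar unitaries. This needs a uniform commutator estimate, proved by polynomial approximation.

### What is new

The main contribution is the proof in Section 2, which replaces all three stages by one rule. Run through a fixed list of unitaries $u_1,u_2,\dots$ whose inner automorphisms are dense in $G$. Whenever $\operatorname{Ad}u_n$ is nearly the best approximation to $\beta$ seen so far, overwrite the current unitary $v$ by $u_n$ along the path
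$$
v(1-p)+u_np,
$$
where the projection $p$ grows from $0$ to $1$ in a tensor factor not yet used. A complete overwrite erases all earlier errors. By convexity, later overwrites by good approximations cannot spoil the result.

No deformation of the algebra, partition of unity, selection theorem or logarithm estimate is needed. From [Oz] we keep the infinite tensor decomposition with its dense set of functionals, and the two-term case of the convexity computation in Lemma 6 there. These are proved below. For central $p$, the path $v(1-p)+up$ is the familiar contraction of the unitary group of an algebra with diffuse centre; see [Je, §1].

The method also gives two further results, which to my knowledge are new in this generality. Neither is needed for Theorem 1.

**Theorem 2.** *For nonzero $M$ as in Theorem 1, $\overline{\mathrm{Int}}(M)$ is an absolute retract for metric spaces, and is homeomorphic to $\ell_2$.*

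**Theorem 3.** *Let $M$ be an infinite-dimensional factor with separable predual. Then $\overline{\mathrm{Int}}(M)$ is contractible if and only if $M$ is not full.*

Here *full* means that $\mathrm{Int}(M)$ is closed. There are non-full factors that are not strongly stable [DL].

## 2. Proof of Theorem 1

We use three standard facts. The space $G$ is separable and metrizable, because $M_*$ is separable. The map $\operatorname{Ad}\colon\mathcal U(M)\to G$ is continuous. Multiplication is jointly strongly continuous on bounded sets.

### Step 1. A base of convex sets

Since $R\cong\bigotimes_{\mathbb N}R$, we may write $M=M_0\otimes R_1\otimes R_2\otimes\cdots$, where each $R_j$ is a copy of $R$. Put
$$
M_k=M_0\otimes R_1\otimes\cdots\otimes R_k,\qquad T_k=\bigotimes_{j>k}R_j,
$$
so that $M=M_k\otimes T_k$. Let $\tau$ denote the trace of any $T_k$.

A unitary has *level $k$* if it lies in $M_k$. A functional has *level $k$* if it equals $\varphi'\otimes\tau$ for some $\varphi'\in(M_k)_*$. In both cases, level $k$ implies level $k+1$.

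Unitaries of finite level are dense in $\mathcal U(M)$: write a unitary as $e^{ih}$ and apply Kaplansky's density theorem to $h$. Functionals of finite level are norm dense in $M_*$: they form a subspace containing every $\chi\otimes\tau(a\,\cdot)$ with $\chi\in(M_0)_*$ and $a\in\bigcup_k R_1\otimes\cdots\otimes R_k$.

A *box of level $k$* is an open set of the form
$$
W=\{\gamma\in G:\ \|\varphi_j\circ\gamma-\psi_j\|<\varepsilon\ \text{ for } j=1,\dots,l\},\tag{1}
$$
where all $\varphi_j$ and $\psi_j$ have level $k$.

The boxes form a base for the topology of $G$. Indeed, let $\alpha\in G$, $\chi_1,\dots,\chi_l\in M_*$ and $\varepsilon>0$. Choose $\varphi_j,\psi_j$ of finite level with $\|\varphi_j-\chi_j\|<\varepsilon$ and $\|\varphi_j\circ\alpha-\psi_j\|<\varepsilon$. Then $\alpha\in W$, and every $\gamma\in W$ satisfies $\|\chi_j\circ\gamma-\chi_j\circ\alpha\|<4\varepsilon$ for all $j$.

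**Lemma 4.** *Let $W$ be a box of level $k$, let $u,v$ be unitaries of level $k$, and let $p\in T_k$ be a projection. Then $z=v(1-p)+up$ is unitary. If $\operatorname{Ad}u$ and $\operatorname{Ad}v$ lie in $W$, so does $\operatorname{Ad}z$.*

*Proof.* Since $p$ commutes with $u$ and $v$, the element $z$ is unitary. Let $\varphi=\varphi'\otimes\tau$ and $\psi=\psi'\otimes\tau$ have level $k$. We have $\tau(py(1-p))=\tau((1-p)yp)=0$ for $y\in T_k$. Evaluating on elementary tensors therefore gives
$$
\varphi\circ\operatorname{Ad}z-\psi
=(\varphi'\circ\operatorname{Ad}v-\psi')\otimes\tau((1-p)\,\cdot)
+(\varphi'\circ\operatorname{Ad}u-\psi')\otimes\tau(p\,\cdot).
$$
Hence
$$
\|\varphi\circ\operatorname{Ad}z-\psi\|
\le(1-\tau(p))\,\|\varphi\circ\operatorname{Ad}v-\psi\|
+\tau(p)\,\|\varphi\circ\operatorname{Ad}u-\psi\|.\qquad\square
$$

### Step 2. The recursion

Fix any compatible metric $d$ on $G$. Choose unitaries $u_1,u_2,\dots$ of finite level such that the sequence $\alpha_n=\operatorname{Ad}u_n$ is dense in $G$ and each of its terms occurs infinitely often. Choose $k_1<k_2<\cdots$ such that $u_n$ has level $k_n$. For $0\le s\le1$, let
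$$
p_n(s)=1_{[0,s]}\in L^\infty[0,1]\subset R_{k_n+1}.
$$
This is a strongly continuous path of projections from $0$ to $1$.

Put $\rho_n(\beta)=\min_{i\le n}d(\beta,\alpha_i)$. Let $f_n(\beta)$ be the number $2-n\,(d(\beta,\alpha_n)-\rho_n(\beta))$ truncated to $[0,1]$. Then $f_n$ is continuous, and
$$
f_n(\beta)=
\begin{cases}
1&\text{if } d(\beta,\alpha_n)\le\rho_n(\beta)+1/n,\\
0&\text{if } d(\beta,\alpha_n)\ge\rho_n(\beta)+2/n.
\end{cases}\tag{2}
$$

Set $w(\beta,0)=1$. For $n\ge1$ and $0\le s\le 1$, define
$$
w(\beta,n-1+s)=w(\beta,n-1)\,(1-p)+u_n\,p,
\qquad\text{where } p=p_n\bigl(sf_n(\beta)\bigr).\tag{3}
$$
By induction, $w(\beta,n-1)$ is a unitary of level $k_n$, and (3) is a unitary of level $k_n+1\le k_{n+1}$. The formulas agree at integer times because $p_n(0)=0$. Thus $w\colon G\times[0,\infty)\to\mathcal U(M)$ is continuous.

### Step 3. Continuity at infinity

Fix $\alpha\in G$ and a box $W\ni\alpha$. Choose $\delta>0$ such that $W$ contains every $\gamma\in G$ with $d(\gamma,\alpha)<2\delta$.

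By density, $\rho_n(\alpha)$ decreases to $0$. Moreover, $d(\alpha,\alpha_m)=\rho_m(\alpha)$ for infinitely many $m$. If $\alpha$ is a term of the sequence, this holds because that term is repeated. Otherwise $\rho_n(\alpha)$ is always positive, so it drops strictly infinitely often.

Fix such an $m$, so large that $W$ has level $k_m$ and $\rho_m(\alpha)+2/m<\delta$. The conditions
$$
d(\beta,\alpha)<\delta,\qquad
\rho_m(\beta)+2/m<\delta,\qquad
d(\beta,\alpha_m)<\rho_m(\beta)+1/m
$$
define an open neighbourhood $V$ of $\alpha$.

Let $\beta\in V$ and $n\ge m$. If $f_n(\beta)>0$, then (2) gives
$$
d(\beta,\alpha_n)<\rho_n(\beta)+2/n\le\rho_m(\beta)+2/m<\delta,
$$
so $d(\alpha,\alpha_n)<2\delta$. Therefore
$$
\text{for every } n\ge m,\quad f_n(\beta)=0\ \text{ or }\ \alpha_n\in W.\tag{4}
$$

The third condition on $\beta$ gives $f_m(\beta)=1$. Hence $w(\beta,m)=u_m$ and $\operatorname{Ad}w(\beta,m)=\alpha_m\in W$.

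Now let $n>m$ and suppose that $\operatorname{Ad}w(\beta,n-1)\in W$. If $f_n(\beta)=0$, then $w(\beta,\cdot)$ is constant on $[n-1,n]$. Otherwise $\alpha_n\in W$ by (4), and Lemma 4 applies to (3) at level $k_n$. In both cases $\operatorname{Ad}w(\beta,t)\in W$ for $t\in[n-1,n]$. By induction,
$$
\operatorname{Ad}w(\beta,t)\in W\qquad\text{for all }\beta\in V\text{ and } t\ge m.\tag{5}
$$

Since also $V\subset W$, we have $H(V\times[m,\infty])\subset W$. So $H$ is continuous at $(\alpha,\infty)$. This proves Theorem 1. $\square$

## 3. Proof of Theorem 2

Suppose that $G$ is embedded as a closed subset of a metric space $(X,d)$. We must find a retraction $X\to G$.

The recursion (3) depends on $\beta$ only through the distances $d(\beta,\alpha_n)$, so it defines $w$ on $X\times[0,\infty)$. For $\alpha\in G$, the proof of (5) is unchanged, with $V$ now a neighbourhood of $\alpha$ in $X$. Put
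$$
r(\beta)=\beta\quad(\beta\in G),\qquad
r(\beta)=\operatorname{Ad}w\bigl(\beta,1/d(\beta,G)\bigr)\quad(\beta\notin G).
$$
This map is continuous on the open set $X\setminus G$, and it is continuous at points of $G$ by (5). Thus $G$ is an absolute retract.

For the second assertion we quote two theorems.

- A Polish group that is an absolute neighbourhood retract is either a Lie group or an $\ell_2$-manifold [DT].
- A contractible separable metrizable $\ell_2$-manifold is homeomorphic to $\ell_2$ [He].

The group $G$ is closed in the Polish group $\operatorname{Aut}(M)$, so it is Polish. The nontrivial subgroup $\operatorname{Ad}\mathcal U(T_k)$ fixes every functional of level $k$. It therefore lies in every box of level $k$ that contains the identity. Lie groups have no small subgroups, so $G$ is not a Lie group. Hence $G$ is homeomorphic to $\ell_2$. $\square$

## 4. Proof of Theorem 3

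Let $M$ be an infinite-dimensional factor with separable predual, and let $G=\overline{\mathrm{Int}}(M)$.

### Full factors

This direction extends a remark in [Oz] about the free group factor of infinite rank.

If $M$ is full, the open mapping theorem for Polish groups gives $G\cong\mathcal U(M)/\mathbb T$. The map $\mathcal U(M)\to G$ is a principal $\mathbb T$-bundle: for $\varphi\in M_*$, the normalization $\varphi(u)>0$ gives a section over the set where $\varphi(u)\ne0$.

If $G$ were contractible, this bundle would be trivial, so the loop $z\mapsto z1$ would not be null-homotopic in $\mathcal U(M)$. But $M$ contains a unital copy of $L^\infty[0,1]$, and $(z,s)\mapsto z1_{(s,1]}+1_{[0,s]}$ contracts this loop. Hence $G$ is not contractible.

### Non-full factors

Assume now that $M$ is not full. We will run the recursion with approximately central projections. To obtain exact unitaries, we apply it to self-adjoint elements and then exponentiate.

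Write $(a\varphi b)(x)=\varphi(bxa)$ and fix a free ultrafilter $\omega$ on $\mathbb N$. All limits in $k$ are taken along $\omega$. A bounded sequence $(x_k)$ in $M$ is *centralizing* if $\|x_k\varphi-\varphi x_k\|\to0$ for every $\varphi\in M_*$.

We use the following facts; see [Co, §§2–3] and [HR, §2].

- The centralizing sequences form a C\*-algebra. Its quotient by the $*$-strongly null sequences is a von Neumann algebra $M_\omega$, contained in the relative commutant of $M$ in the Ocneanu ultrapower $M^\omega$.
- If $(x_k)$ represents $x\in M_\omega$, then $x_k\to\tau_\omega(x)1$ ultraweakly, where $\tau_\omega$ is a faithful normal tracial state on $M_\omega$.
- Since $M$ is a non-full factor, $M_\omega\ne\mathbb C$. Consequently $M_\omega$ is diffuse [HR, Corollary 2.6].

**Lemma 5.** *There are strongly continuous paths of projections $e_k\colon[0,1]\to M$ from $0$ to $1$ such that $(e_k(s_k))_k$ is centralizing for every sequence $(s_k)$ in $[0,1]$.*

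*Proof.* Choose a positive contraction in $M_\omega$ whose distribution is uniform on $[0,1]$. Represent it by positive contractions $a_k\in M$. For each $k$, extend the chain $\{1_{[0,s]}(a_k)\}_s$ to a maximal chain of projections in $M$.

Fix a faithful normal state $\theta$. The maximal chain contains $0$ and $1$ and is closed under suprema and infima. It has no gaps, because $M$ is not of type I and so has no minimal projections. Thus $\theta$ maps the chain bijectively onto $[0,1]$. Let $e_k$ be the inverse map. It is strongly continuous, since $\theta((e_k(s)-e_k(t))^2)=|s-t|$.

Given $(s_k)$, put $s=\lim s_k$ and $r_k=1_{[0,s]}(a_k)$. For $\eta>0$, choose continuous functions with $0\le b\le1_{[0,s]}\le c\le1$ and $\int_0^1(c-b)<\eta$. For every normal state $\varphi$,
$$
\lim\varphi\bigl((r_k-b(a_k))^2\bigr)\le\lim\varphi\bigl((c-b)(a_k)\bigr)<\eta .
$$
The sequence $(b(a_k))$ is centralizing, so Cauchy–Schwarz gives $\lim\|r_k\varphi-\varphi r_k\|\le2\sqrt\eta$. As $\eta$ is arbitrary, $(r_k)$ is centralizing. The inequalities $b(a_k)\le r_k\le c(a_k)$ also give $\theta(r_k)\to s$.

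Finally, $r_k$ and $e_k(s_k)$ lie in the same chain, so
$$
\theta\bigl((e_k(s_k)-r_k)^2\bigr)=|s_k-\theta(r_k)|\to0 .
$$
Hence $(e_k(s_k))$ is centralizing. $\square$

Let $S=\{h=h^*\in M:\|h\|\le\pi\}$, with the strong topology. For $g,h\in S$, a projection $p$, and normal states $\varphi,\psi$, put
$$
g\#_ph=(1-p)g(1-p)+php\in S,\qquad
D_{\varphi,\psi}(h)=\|\varphi\circ\operatorname{Ad}e^{ih}-\psi\| .
$$
The map $(g,p,h)\mapsto g\#_ph$ and the functions $D_{\varphi,\psi}$ are continuous. The next lemma replaces Lemma 4.

**Lemma 6.** *Let $K\subset S$ be compact, let $F$ be a finite set of normal states, and let $\eta>0$. There is a strongly continuous path of projections $p(s)$ from $0$ to $1$ such that*
$$
D_{\varphi,\psi}(g\#_{p(s)}h)\le\max\{D_{\varphi,\psi}(g),D_{\varphi,\psi}(h)\}+\eta
$$
*for all $g,h\in K$, $\varphi,\psi\in F$ and $s\in[0,1]$.*

*Proof.* Suppose that each path $e_k$ fails, with witnesses $g_k,h_k,\varphi_k,\psi_k,s_k$. By compactness, $g_k\to g$ and $h_k\to h$ in $K$. Since $F$ is finite, $(\varphi_k,\psi_k)$ equals a fixed pair $(\varphi,\psi)$ for $\omega$-almost all $k$.

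Put $p_k=e_k(s_k)$ and $q_k=1-p_k$, and let $p\in M_\omega$ be the class of $(p_k)$. Put
$$
v=e^{ig},\qquad u=e^{ih},\qquad z_k=\exp\bigl(i\,(g_k\#_{p_k}h_k)\bigr).
$$
In $M^\omega$, the projection $p$ commutes with $g$ and $h$, so $(z_k)$ represents $v(1-p)+up$. That is, $z_k-(vq_k+up_k)\to0$ $*$-strongly.

Since $(p_k)$ is centralizing, $\|p_k\chi q_k\|\to0$ and $\|q_k\chi p_k\|\to0$ for every $\chi\in M_*$. Therefore, in the norm of $M_*$,
$$
\varphi\circ\operatorname{Ad}z_k-\psi
=z_k^*\varphi z_k-\psi
=q_k(v^*\varphi v-\psi)q_k+p_k(u^*\varphi u-\psi)p_k+o(1).
$$
If $\chi\in M_*$ is hermitian, with Jordan decomposition $\chi_+-\chi_-$, then
$$
\|p_k\chi p_k\|\le\chi_+(p_k)+\chi_-(p_k)\to\tau_\omega(p)\|\chi\|,
$$
and likewise for $q_k$. Hence
$$
\lim D_{\varphi,\psi}(g_k\#_{p_k}h_k)
\le(1-\tau_\omega(p))D_{\varphi,\psi}(g)+\tau_\omega(p)D_{\varphi,\psi}(h).
$$
By the choice of witnesses, the left side is at least $\max\{D_{\varphi,\psi}(g),D_{\varphi,\psi}(h)\}+\eta$. This is a contradiction. $\square$

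We now construct the contraction. Choose finite sets $F_1\subset F_2\subset\cdots$ of normal states whose union is dense in the normal state space. Choose $h_n\in S$ such that the sequence $\alpha_n=\operatorname{Ad}e^{ih_n}$ is dense in $G$ and each term occurs infinitely often. Define $f_n$ as in Step 2.

Start with $K_1=\{0,h_1\}$. Given the compact set $K_n$, let $p_n(\cdot)$ be a path provided by Lemma 6 for $(K_n,F_n,2^{-n})$. Then
$$
K_{n+1}=\{h_{n+1}\}\cup\{g\#_{p_n(s)}h_n:\ g\in K_n,\ s\in[0,1]\}
$$
is again compact. Define a continuous map $x\colon G\times[0,\infty)\to S$ by
$$
x(\beta,0)=0,\qquad
x(\beta,n-1+s)=x(\beta,n-1)\,\#_{p_n(sf_n(\beta))}\,h_n\quad(0\le s\le1).
$$
By induction, $x(\beta,n-1)\in K_n$.

Let $O$ be a neighbourhood of $\alpha\in G$. The approximation in Step 1 gives $\varepsilon>0$ and finitely many $\varphi_j,\psi_j\in\bigcup_nF_n$ such that $\alpha\in W_\varepsilon\subset W_{2\varepsilon}\subset O$. Here $W_\varepsilon$ denotes the set (1).

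Choose $\delta$, $m$ and $V$ as in Step 3 for $W=W_\varepsilon$. In place of the condition on the level of $W$, require that $2^{-m}<\varepsilon$ and that all $\varphi_j,\psi_j$ lie in $F_m$. For $\beta\in V$, statement (4) holds and $f_m(\beta)=1$, as before. So $x(\beta,m)=h_m$ and $\alpha_m\in W_\varepsilon$. At each later step $n$, either $x(\beta,\cdot)$ is constant or $\alpha_n\in W_\varepsilon$. Lemma 6 and induction on $n$ give
$$
D_{\varphi_j,\psi_j}(x(\beta,t))<\varepsilon+\sum_{m<i\le n}2^{-i}<2\varepsilon
\qquad(m\le t\le n).
$$
Thus $\operatorname{Ad}e^{ix(\beta,t)}\in O$ for all $\beta\in V$ and $t\ge m$, and also $V\subset O$. The map $(\beta,t)\mapsto\operatorname{Ad}e^{ix(\beta,t)}$, extended by $\beta$ at $t=\infty$, is therefore a contraction of $G$. $\square$

## References

[Co] A. Connes, *Almost periodic states and factors of type III₁*, J. Funct. Anal. 16 (1974), 415–445.

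[DL] J. Dixmier and E. C. Lance, *Deux nouveaux facteurs de type II₁*, Invent. Math. 7 (1969), 226–234.

[DP] M. Dadarlat and U. Pennig, *A Dixmier–Douady theory for strongly self-absorbing C\*-algebras*, J. Reine Angew. Math. 718 (2016), 153–181.

[DT] T. Dobrowolski and H. Toruńczyk, *Separable complete ANR's admitting a group structure are Hilbert manifolds*, Topology Appl. 12 (1981), 229–235.

[He] D. W. Henderson, *Infinite-dimensional manifolds are open subsets of Hilbert space*, Topology 9 (1970), 25–33.

[HR] C. Houdayer and S. Raum, *Asymptotic structure of free Araki–Woods factors*, Math. Ann. 363 (2015), 237–267; arXiv:1406.6160.

[Je] D. Jekel, *The unitary group of a II₁ factor is SOT-contractible*, arXiv:2508.05834.

[KST] Y. Kawahigashi, C. E. Sutherland and M. Takesaki, *The structure of the automorphism group of an injective factor and the cocycle conjugacy of discrete abelian group actions*, Acta Math. 169 (1992), 105–130.

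[Oz] N. Ozawa, *Contractibility of the automorphism group of a von Neumann algebra*, arXiv:2412.17564.

[PT] S. Popa and M. Takesaki, *The topological structure of the unitary and automorphism groups of a factor*, Comm. Math. Phys. 155 (1993), 93–101.
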